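\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\dx}{{\rm d}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}

\title{Flat polynuclear growth and the GOE edge:\\ a short proof by spin variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multilayer polynuclear growth (PNG) model is a stack of non-intersecting height lines. For a flat substrate, Ferrari proved that the top heights above a fixed position converge, after rescaling and with all moments, to the edge point process of the Gaussian orthogonal ensemble (GOE). We give a short elementary proof. The heights are compared with the rows of the Young diagram of a random involution, and this diagram is encoded by spins $\pm1$. As functions of time, the spin correlations satisfy a linear equation with constant coefficients. Uniqueness for this equation gives both the Pfaffian structure and the kernel. The asymptotic analysis reduces to dominated convergence in one single contour integral.
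\end{abstract}

\section{Introduction}\label{sect1}
The polynuclear growth (PNG) model is an exactly solvable member of the KPZ class in one space dimension. Islands of unit height appear at random on a surface $x\mapsto h(x,t)$, widen at speed one, and coalesce. The height fluctuates on the scale $t^{1/3}$, with a law that depends on the geometry. For a droplet one finds the statistics of Hermitian random matrices~\cite{PS02}. For a flat substrate and nucleation intensity $2$, the results of Baik and Rains~\cite{BR01b} give, as observed in~\cite{PS00},
\begin{equation}\label{eqF1}
\lim_{T\to\infty}\Pb\big(h(0,T)\leq 2T+2^{-2/3}T^{1/3}\xi\big)=F_1(\xi),
\end{equation}
where $F_1$ is the limit law of the largest eigenvalue in the Gaussian orthogonal ensemble (GOE)~\cite{TW96}.

The surface is the top line of an ensemble produced by the Robinson-Schensted-Knuth (RSK) construction. Ferrari~\cite{Fer04} extended (\ref{eqF1}) to all lines near the top: their heights at $x=0$ converge to the edge point process of the GOE. His proof starts from $2N$ non-intersecting lines and Rains' theorem on Pfaffian ensembles~\cite{Ra00}. It inverts a semi-infinite matrix, controls the limit $N\to\infty$, estimates the kernel through uniform Bessel asymptotics, and shows that its oscillating terms cancel.

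The closely related point process of a random involution has been studied in several ways. Its correlation functions are covered by the work of Rains~\cite{Ra00}; see also Sasamoto and Imamura~\cite{SI04}. Forrester, Nagao and Rains~\cite{FNR06} obtain them, together with their edge limit, from skew-orthogonal polynomials. They are also a special case of the correlation functions of the Pfaffian Schur process, which have been derived from a Pfaffian Eynard-Mehta theorem~\cite{BoR05}, from free fermions with a boundary state~\cite{BBNV18}, and from Macdonald operators~\cite{Gho19}. The shortest route to Ferrari's theorem that we know of in this literature has three stages. One proves such a correlation formula, carries out a saddle point analysis of three double contour integrals as in~\cite{BBCS18,BBNV18}, and transfers the result to the PNG lines.

In this paper the first two stages are replaced by one observation. For the Poissonized random involution, let $\sigma_x=\pm1$ be the parity of the number of particles to the right of $x$. Then the correlations of these spins solve a closed linear equation in the Poisson parameter. It follows in a few lines that all correlation functions are expressed through the single function $\E(\sigma_x)$, and only this function needs an asymptotic analysis. We use no general theorem on Pfaffian processes, no symmetric functions or fermions, and no finite-$N$ approximation. The outside inputs are textbook facts on Young tableaux and on the Airy function.

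The passage from linear equations for spins to Pfaffians is borrowed from the theory of annihilating random walks. It has its origin in Glauber's work~\cite{Gla63} and was developed by Tribe and Zaboronski~\cite{TZ11}, who also applied it to the real Ginibre ensemble~\cite{TZ23}. We follow the lattice version of Garrod, Poplavskyi, Tribe and Zaboronski~\cite{GPTZ18}. What appears to be new is that random involutions obey the same equations, formally with jump rate $+1$ to the right and $-1$ to the left. Formulas for the top PNG line have been verified through Kolmogorov equations in~\cite{MQR,CZ26}, but there the equation acts on the initial profile. Our reduction to involutions is a variant of the reflection argument of~\cite{Fer04}, with extra points on the symmetry axis as in~\cite{BR01a}.

\section{Main result}\label{sect2}
We define the two point processes and then state the limit theorem.

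\subsection{The multilayer PNG model}
The nucleations form a Poisson process of intensity $2$ in the half plane $\{(x,t):t>0\}$. From each of them two rays start along the boundary of its forward light cone. When two rays meet, both stop, and the meeting point is called an annihilation. The rays join up to form broken lines, the lines of level $0$. For $\ell\leq0$, the lines of level $\ell-1$ are obtained by the same rule, with the annihilations of level $\ell$ acting as nucleations. The heights are
\[
h_\ell(x,t)=\ell+\#\{\text{lines of level $\ell$ between $(x,0)$ and $(x,t)$}\},\qquad \ell\leq0,
\]
and $h_0=h$ is the PNG surface. At the edge, the heights above the origin define the point process
\begin{equation}\label{eqFlat}
\eta_T^{\rm flat}(f)=\sum_{\ell\leq0}f\bigg(\frac{h_\ell(0,T)-2T}{2^{-2/3}T^{1/3}}\bigg).
\end{equation}

\subsection{Random matrices}
The Pfaffian of a $2n\times2n$ antisymmetric matrix $A$ is the signed sum, over all pairings of $\{1,\ldots,2n\}$, of the product of the entries $A_{i,j}$ over the pairs $i<j$. It involves only entries above the diagonal, and we shall often specify only these.

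Take a real symmetric $N\times N$ matrix $H$ with density proportional to $\exp(-\Tr H^2/4N)$. As $N\to\infty$, the eigenvalues of $(H-2N)/N^{1/3}$ converge to a point process $\eta^{\rm GOE}$ with correlation functions
\begin{equation}\label{eqRhoGOE}
\rho^{(n)}_{\rm GOE}(\xi_1,\ldots,\xi_n)=\Pf[G(\xi_i,\xi_j)]_{i,j=1,\ldots,n},
\end{equation}
see~\cite{TW96,TW05}. We take the $2\times2$ kernel $G$ in the form used in~\cite{Fer04}:
\begin{equation}\label{eqGOE}
\begin{aligned}
G_{1,1}(\xi_1,\xi_2)&=\int_0^\infty\dx r\,\Ai(\xi_1+r)\Ai'(\xi_2+r)-(\xi_1\leftrightarrow\xi_2),\\
G_{1,2}(\xi_1,\xi_2)&=\int_0^\infty\dx r\,\Ai(\xi_1+r)\Ai(\xi_2+r)+\frac12\Ai(\xi_1)\int_0^\infty\dx r\,\Ai(\xi_2-r),\\
G_{2,1}(\xi_1,\xi_2)&=-G_{1,2}(\xi_2,\xi_1),\\
G_{2,2}(\xi_1,\xi_2)&=\frac14\int_0^\infty\dx r\int_r^\infty\dx r'\,\Ai(\xi_1-r)\Ai(\xi_2-r')-(\xi_1\leftrightarrow\xi_2).
\end{aligned}
\end{equation}
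Here $(\xi_1\leftrightarrow\xi_2)$ stands for the preceding term with the variables exchanged. Integrals over the oscillating side of the Airy function $\Ai$ are improper.

\subsection{Scaling limit}
By a \emph{test function} we mean a bounded Lipschitz function on $\R$ that vanishes on some half line $(-\infty,-L]$. This class contains the smooth functions of compact support, for which the following theorem is stated in~\cite{Fer04}.

\begin{theorem}[Ferrari]\label{thmMain}
For all $m\geq1$ and all test functions $f_1,\ldots,f_m$,
\begin{equation}
\lim_{T\to\infty}\E\bigg(\prod_{j=1}^m\eta_T^{\rm flat}(f_j)\bigg)=\E\bigg(\prod_{j=1}^m\eta^{\rm GOE}(f_j)\bigg).
\end{equation}
\end{theorem}

Throughout we write
\begin{equation}
\theta=2T,\qquad \e=\theta^{-1/3}.
\end{equation}
Section~\ref{sect3} couples the heights to a random partition. Section~\ref{sect4} derives the equation for the spins and the Pfaffian formula, whose kernel is determined in Section~\ref{sect5}. The edge limit of the kernel is taken in Section~\ref{sect6}, and Section~\ref{sect7} completes the proof. The appendix contains an Airy integral that serves only to match the form of $G_{2,2}$ in (\ref{eqGOE}).

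\section{Line ensemble and random involutions}\label{sect3}

\subsection{Young tableaux}
For a partition $\nu$, let $|\nu|$ be its size and $d_\nu$ the number of standard Young tableaux of shape $\nu$. We use the light cone coordinates $u=t+x$ and $v=t-x$. Let $P$ be a finite set of points with distinct $u$'s and distinct $v$'s. Reading the ranks of the $v$'s in order of increasing $u$ gives a permutation. Its Robinson-Schensted shape $\lambda$ is called the \emph{shape} of $P$. A \emph{chain} is a subset on which $v$ increases with $u$. We need four classical facts, all of which are in~\cite{Sag01}.

\begin{itemize}
\item[(Y1)] (Viennot) If the points of $P$ are used as nucleations, there are exactly $\lambda_k$ lines of level $1-k$. These are Viennot's shadow lines of the $k$-th generation, the shadow of a point being its forward light cone.
\item[(Y2)] (Greene) The largest size of a union of $k$ chains in $P$ is $\lambda_1+\cdots+\lambda_k$.
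\item[(Y3)] (Schensted, Sch\"utzenberger) Reading a permutation backwards transposes its shape. Exactly $d_\nu$ involutions have shape $\nu$.
\item[(Y4)] (Branching rule) Summing over the ways to add or to remove one box,
\[
\sum_{\mu=\nu+\square}d_\mu=(|\nu|+1)\,d_\nu,\qquad\text{and}\qquad\sum_{\mu=\nu-\square}d_\mu=d_\nu\quad\text{if }\nu\neq\emptyset.
\]
\end{itemize}

\subsection{Symmetrization of flat PNG}
The heights at $(0,T)$ depend only on the set $P$ of nucleations in the triangle $\{t>0,\ u<T,\ v<T\}$, so we discard all others. An annihilation inherits its $u$ from one point of $P$ and its $v$ from another. Hence the corners of all lines lie in the triangle, and every line passes between $(0,0)$ and $(0,T)$. If $\lambda$ is the shape of $P$, then (Y1) gives
\begin{equation}\label{eqHeights}
h_{1-k}(0,T)=\lambda_k-k+1,\qquad k\geq1.
\end{equation}

Let $P^*$ be the mirror image of $P$ in the axis $t=0$, and let $P_0$ be an independent Poisson process of intensity $1$ on the segment $(-T,T)$ of this axis. Denote by $\nu$ the shape of $P\cup P_0\cup P^*$. We view it as a configuration of particles at the distinct sites
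\[
X_k=\nu_k-k+1,\qquad k\geq1.
\]

\begin{proposition}\label{propCoupling}
The partition $\nu$ has the law
\begin{equation}\label{eqLaw}
p_\theta(\nu)=e^{-\theta-\theta^2/2}\,\frac{\theta^{|\nu|}}{|\nu|!}\,d_\nu,
\end{equation}
and for all $k\geq1$,
\begin{equation}\label{eqCoupling}
0\leq X_k-2h_{1-k}(0,T)\leq2k-1.
\end{equation}
\end{proposition}

\begin{proof}
The reflection exchanges the coordinates $-u$ and $v$. Therefore the permutation of $P\cup P_0\cup P^*$, read backwards, is an involution with $|P|$ two-cycles and $|P_0|$ fixed points. These two numbers are independent Poisson variables with means $\theta^2/2$ and $\theta$. Condition on their values $a$ and $b$, and put $n=2a+b$. The configuration is then generated by $n$ independent uniform variables in $(-T,T)$, with an unordered pair for each point of $P$ and a single one for each point of $P_0$. So the involution is uniform among the $n!/(2^aa!\,b!)$ of its cycle type. Each involution of $n$ letters thus has probability
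\[
e^{-\theta-\theta^2/2}\,\frac{(\theta^2/2)^a\,\theta^b}{a!\,b!}\cdot\frac{2^aa!\,b!}{n!}=e^{-\theta-\theta^2/2}\,\frac{\theta^n}{n!}.
\]
Since $d_\nu$ is invariant under transposition, (Y3) gives (\ref{eqLaw}).

Next put $\delta_k=\sum_{i\leq k}(\nu_i-2\lambda_i)$ and apply (Y2). A chain in $P$ together with its mirror image is a chain, so $\delta_k\geq0$. A union of $k$ chains contains at most $\lambda_1+\cdots+\lambda_k$ points from each of $P$ and $P^*$, and at most $k$ points from $P_0$, so $\delta_k\leq k$. By (\ref{eqHeights}), $X_k-2h_{1-k}(0,T)=\delta_k-\delta_{k-1}+k-1$, and (\ref{eqCoupling}) follows.
\end{proof}

\section{Correlation functions}\label{sect4}
From now on $x$ and $y$ denote sites of $\Z$, and $\E_\theta$ is the expectation under $p_\theta$, for $\theta\geq0$.

\subsection{Spin variables}
Let $\zeta(x)\in\{0,1\}$ be the number of particles at $x$, and define
\[
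\sigma_x=(-1)^{\#\{k\,:\,X_k>x\}}.
\]
Neighboring spins are related by
\begin{equation}\label{eqSpin}
\sigma_{x-1}=(1-2\zeta(x))\,\sigma_x,\qquad\sigma_{x+1}=(1-2\zeta(x+1))\,\sigma_x.
\end{equation}
At $\theta=0$ the partition is empty and the particles fill the sites $x\leq0$. Then $\sigma_x=-1$ for $x=-1,-3,\ldots$ and $\sigma_x=1$ for all other $x$.

Let $W_n=\{\mathbf y\in\Z^n:y_1\leq\cdots\leq y_n\}$. The points with two equal coordinates form its \emph{boundary}. We call a function $U$ on $[0,\infty)\times W_n$ a \emph{solution} if it is $C^1$ in $\theta$, is bounded on $[0,\theta_0]\times W_n$ for each $\theta_0$, and satisfies
\begin{equation}\label{eqLinear}
\partial_\theta U(\theta,\mathbf y)=\sum_{j=1}^n\big(U(\theta,\mathbf y-\mathbf e_j)-U(\theta,\mathbf y+\mathbf e_j)\big)\qquad\text{for }y_1<\cdots<y_n,
\end{equation}
where the $\mathbf e_j$ are the unit vectors. The next lemma is the key step.

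\begin{lemma}\label{lemEquation}
The function $U(\theta,\mathbf y)=\E_\theta(\sigma_{y_1}\cdots\sigma_{y_n})$ is a solution.
\end{lemma}

\begin{proof}
Differentiate in turn the factors $\theta^{|\nu|}$, $e^{-\theta^2/2}$ and $e^{-\theta}$ in (\ref{eqLaw}). By (Y4) the result is
\begin{equation}\label{eqForward}
\partial_\theta p_\theta(\nu)=\sum_{\mu=\nu-\square}p_\theta(\mu)-\sum_{\mu=\nu+\square}p_\theta(\mu)-p_\theta(\nu).
\end{equation}
Let $\nu^x$ be obtained from $\nu$ by exchanging the contents of the sites $x$ and $x+1$, and put $c_x=\zeta(x)-\zeta(x+1)$. The partitions $\nu+\square$ are the $\nu^x$ with $c_x=1$, and the partitions $\nu-\square$ are the $\nu^x$ with $c_x=-1$. Moreover $\sum_xc_x=1$ by telescoping. For bounded $F$, (\ref{eqForward}) therefore gives
\begin{equation}\label{eqGenerator}
\partial_\theta\E_\theta(F)=\E_\theta\Big(\sum_{x\in\Z}c_x\big(F(\nu^x)-F(\nu)\big)\Big).
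\end{equation}
Termwise differentiation is allowed because $e^{\theta+\theta^2/2}\E_\theta(F)$ is an entire power series in $\theta$.

If $c_x\neq0$, passing from $\nu$ to $\nu^x$ flips $\sigma_x$ and no other spin. For $F=\sigma_{y_1}\cdots\sigma_{y_n}$ with distinct $y_j$, the sum in (\ref{eqGenerator}) thus equals $-2\sum_jc_{y_j}F$. By (\ref{eqSpin}) we have $-2c_y\sigma_y=\sigma_{y-1}-\sigma_{y+1}$, which proves (\ref{eqLinear}).
\end{proof}

\begin{lemma}\label{lemUnique}
Two solutions that agree at $\theta=0$, and on the boundary of $W_n$ for all $\theta$, are equal.
\end{lemma}

\begin{proof}
Let $D(\theta)$ be the supremum over $W_n$ of the modulus of their difference. It is locally bounded, and $D(\theta)\leq2n\int_0^\theta D$ by (\ref{eqLinear}). Gronwall's inequality gives $D=0$.
\end{proof}

Linear combinations of solutions are solutions, and a shift of all variables by $1$ preserves solutions. By Leibniz' rule, if the variables are split into groups, then a product of solutions, one for each group, is a solution.

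\subsection{Pfaffian formula}
We set
\[
s(x)=\E_\theta(\sigma_x),\qquad q(x,y)=\E_\theta(\sigma_x\sigma_y)\quad(x\leq y).
\]
Let $\Delta_i$ be the backward difference, $\Delta g(x)=g(x)-g(x-1)$, acting on the $i$-th variable. The proof of the next proposition follows~\cite{GPTZ18}.

\begin{proposition}\label{propPfaffian}
For $\mathbf y\in W_{2n}$,
\begin{equation}\label{eqSpinPf}
\E_\theta(\sigma_{y_1}\cdots\sigma_{y_{2n}})=\Pf[q(y_i,y_j)]_{1\leq i<j\leq2n}.
\end{equation}
Consequently, for $x_1<\cdots<x_n$,
\begin{equation}\label{eqCorr}
\E_\theta\big(\zeta(x_1)\cdots\zeta(x_n)\big)=\Pf[K(x_i,x_j)],\qquad
K=\begin{pmatrix}\Delta_1\Delta_2q&\frac12\Delta_1q\\[2pt]\frac12\Delta_2q&\frac14q\end{pmatrix}.
\end{equation}
Only the blocks with $i<j$ and the entries $K_{1,2}(x_i,x_i)$ enter this Pfaffian.
\end{proposition}

\begin{proof}
We prove (\ref{eqSpinPf}) by induction, the case $n=1$ being the definition of $q$. Both sides are solutions, by Lemma~\ref{lemEquation} and the product rule. At $\theta=0$ the spins are deterministic, and the right side is $\sigma_{y_1}\cdots\sigma_{y_{2n}}\Pf[1]_{i<j}=\sigma_{y_1}\cdots\sigma_{y_{2n}}$.

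Now let $y_k=y_{k+1}$. On the left these two spins cancel. On the right, subtract row and column $k$ of the antisymmetric matrix from row and column $k+1$. The only nonzero entry left in column $k+1$ is $q(y_k,y_k)=1$, in row $k$. So the Pfaffian equals the one with $y_k$ and $y_{k+1}$ omitted. By the induction hypothesis the two sides agree on the boundary, and Lemma~\ref{lemUnique} gives (\ref{eqSpinPf}).

By (\ref{eqSpin}), $\zeta(x)=(\sigma_x-\sigma_{x-1})\cdot\frac12\sigma_x$. Accordingly, apply to (\ref{eqSpinPf}) a backward difference in each $y_{2j-1}$ and a factor $\frac12$ for each $y_{2j}$, and evaluate at $y_{2j-1}=y_{2j}=x_j$. All points $\mathbf y$ involved lie in $W_{2n}$. Each variable occurs in exactly one factor of each term of the Pfaffian, so these operations act entry by entry. This gives (\ref{eqCorr}).
\end{proof}

\section{Kernel for finite $T$}\label{sect5}
Two more applications of Lemma~\ref{lemUnique} determine $s$ and $q$.

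\begin{lemma}\label{lemKernel}
For any $R>1$,
\begin{equation}\label{eqs}
s(x)=1-\frac1{\pi i}\oint_{|z|=R}\frac{e^{\theta(z-1/z)}\,z^{-x}}{z^2-1}\,\dx z,
\end{equation}
and for $x\leq y$,
\begin{equation}\label{eqq}
q(x,y)=1+\sum_{k\geq0}\big(s(x+k)\,s(y+k+1)-s(x+k+1)\,s(y+k)\big).
\end{equation}
\end{lemma}

\begin{proof}
At $\theta=0$, (\ref{eqs}) follows by expanding $(z^2-1)^{-1}=z^{-2}+z^{-4}+\cdots$. Differentiation in $\theta$ multiplies the integrand by $z-1/z$, so the right side satisfies (\ref{eqLinear}) with $n=1$. This factor also removes the poles at $\pm1$. Moving the contour to $|z|=1$ then shows that the $\theta$-derivative has modulus at most $2$. Hence the right side of (\ref{eqs}) is a solution, and it equals $s$.

For (\ref{eqq}) we claim that
\begin{equation}\label{eqIncrement}
q(x,y)-q(x+1,y+1)=s(x)\,s(y+1)-s(x+1)\,s(y),\qquad x\leq y.
\end{equation}
Both sides are solutions, and both vanish for $x=y$. At $\theta=0$ their difference is $(\sigma_x+\sigma_{x+1})(\sigma_y-\sigma_{y+1})$. The first factor vanishes if $x<0$ and the second if $y\geq0$, and one of these conditions always holds. This proves (\ref{eqIncrement}). Since $\sigma_x=1$ for $x\geq\nu_1$, we have $q(x+k,y+k)\to1$ as $k\to\infty$. Summing (\ref{eqIncrement}) along the diagonal gives (\ref{eqq}).
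\end{proof}

\section{Edge scaling of the kernel}\label{sect6}
Assume $\e\leq1$ and rescale the sites by $\xi=\e(x-2\theta)$. In (\ref{eqs}) substitute $z=e^{\e w}$ with $w=1+i\tau$. Then $s(x)=S_\e(\xi)$, where for all real $\xi$ we define
\begin{equation}\label{eqSe}
S_\e(\xi)=1-\frac1{2\pi}\int_{-\pi/\e}^{\pi/\e}\dx\tau\,g_\e(w)\,e^{-\xi w},\qquad
g_\e(w)=\frac{\e\,e^{2\e^{-3}(\sinh\e w-\e w)}}{\sinh\e w}.
\end{equation}
The limit will be
\[
S(\xi)=1-\int_\xi^\infty\dx r\,\Ai(r)=\int_{-\infty}^\xi\dx r\,\Ai(r).
\]

\begin{lemma}\label{lemS}
Let $k\in\{0,1,2\}$. As $\e\to0$, $\partial^kS_\e\to\partial^kS$ locally uniformly. Moreover $|\partial^k(S_\e-1)(\xi)|\leq Ce^{-\xi}$ for all $\xi\in\R$, with $C$ independent of $\e$.
\end{lemma}

\begin{proof}
For fixed $\tau$, $g_\e(w)\to e^{w^3/3}/w$. For $|\tau|\leq\pi/\e$ we have $|\sinh\e w|\geq\sinh\e\geq\e$ and
\[
\operatorname{Re}(\sinh\e w-\e w)=(\sinh\e-\e)-(1-\cos\e\tau)\sinh\e\leq\e^3\Big(\frac12-\frac{2\tau^2}{\pi^2}\Big).
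\]
Thus $|g_\e(w)|\leq e^{1-4\tau^2/\pi^2}$. Also $|e^{-\xi w}|=e^{-\xi}$, and each derivative in $\xi$ contributes a factor $-w$. This gives the bound. By dominated convergence, $S_\e$ converges locally uniformly, with its derivatives, to
\[
1-\frac1{2\pi}\int_\R\dx\tau\,\frac{e^{w^3/3-\xi w}}{w}.
\]
This function tends to $1$ as $\xi\to\infty$, and its derivative is the contour integral for $\Ai(\xi)$. It is therefore $S$.
\end{proof}

Put $A_\e(\xi)=\e^{-1}(S_\e(\xi+\e)-S_\e(\xi))$. In the rescaled variables, the right side of (\ref{eqq}) is
\begin{equation}\label{eqQe}
Q_\e(\xi_1,\xi_2)=1+\e\sum_{r\in\{0,\e,2\e,\ldots\}}\big(S_\e(\xi_1+r)A_\e(\xi_2+r)-A_\e(\xi_1+r)S_\e(\xi_2+r)\big),
\end{equation}
which is defined on all of $\R^2$. It is a discrete version of
\begin{equation}\label{eqQ}
Q(\xi_1,\xi_2)=1+\int_0^\infty\dx r\,\big(S(\xi_1+r)\Ai(\xi_2+r)-\Ai(\xi_1+r)S(\xi_2+r)\big).
\end{equation}
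Let $\nabla_i$ be the backward difference quotient with step $\e$ in $\xi_i$, so that $\Delta_i$ becomes $\e\nabla_i$.

\begin{lemma}\label{lemQ}
Let $a,b\in\{0,1\}$. As $\e\to0$, $\nabla_1^a\nabla_2^bQ_\e\to\partial_1^a\partial_2^bQ$ locally uniformly. For every $L$ there is a constant $C_L$, independent of $\e$, such that
\begin{equation}\label{eqQBound}
|\nabla_1^a\nabla_2^bQ_\e(\xi_1,\xi_2)|\leq C_L\,e^{-a\xi_1-b\xi_2}\qquad\text{for }\xi_1,\xi_2\geq-L.
\end{equation}
\end{lemma}

\begin{proof}
A difference quotient of $S_\e$ of order one or two is a local average of $S_\e'$ or $S_\e''$. By Lemma~\ref{lemS} it is $\Or(e^{-\xi})$ and converges locally uniformly to $S'$ or $S''$. The function $S_\e$ itself is uniformly bounded on $[-L,\infty)$.

Apply $\nabla_1^a\nabla_2^b$ to either product in (\ref{eqQe}). At least one of the two factors is then a difference quotient. The first factor is one if $a=1$, and the second is one if $b=1$. So the product is $\Or(e^{-r-a\xi_1-b\xi_2})$ for $\xi_1,\xi_2\geq-L$. Summing over $r$ gives (\ref{eqQBound}), and the Riemann sums converge by dominated convergence.
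\end{proof}

It remains to recognize the limit.

\begin{lemma}\label{lemGOE}
On $\R^2$ we have $G_{1,1}=\partial_1\partial_2Q$, $G_{1,2}=\frac12\partial_1Q$ and $G_{2,1}=\frac12\partial_2Q$. For $\xi_1<\xi_2$ we have $G_{2,2}=\frac14Q$.
\end{lemma}

\begin{proof}
The first identity is immediate from $S'=\Ai$. The second follows from the integration by parts
\[
-\int_0^\infty\dx r\,\Ai'(\xi_1+r)S(\xi_2+r)=\Ai(\xi_1)S(\xi_2)+\int_0^\infty\dx r\,\Ai(\xi_1+r)\Ai(\xi_2+r).
\]
The third follows from the second because $Q-1$ is antisymmetric. Finally,
\[
4G_{2,2}(\xi_1,\xi_2)=\int_{-\infty}^0\dx r\,\Ai(\xi_1+r)S(\xi_2+r)-(\xi_1\leftrightarrow\xi_2).
\]
Write $\int_{-\infty}^0=\int_\R-\int_0^\infty$. For $\xi_1<\xi_2$ the integrals over $\R$ contribute $1$, by Lemma~\ref{lemAiry}, and the remaining ones contribute $Q-1$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{sect7}
We first treat the particles of the symmetrized configuration and then return to the PNG heights. Set $Y_k=\e(X_k-2\theta)$ and $\eta_T^{\rm inv}(f)=\sum_{k\geq1}f(Y_k)$.

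\begin{theorem}\label{thmInv}
For all $m\geq1$ and all test functions $f_1,\ldots,f_m$,
\[
\lim_{T\to\infty}\E\bigg(\prod_{j=1}^m\eta_T^{\rm inv}(f_j)\bigg)=\E\bigg(\prod_{j=1}^m\eta^{\rm GOE}(f_j)\bigg),
\]
and the limit is finite.
\end{theorem}

\begin{proof}
Let $\Lambda=\e(\Z-2\theta)$. For distinct $\xi_1,\ldots,\xi_n\in\Lambda$, let $\e^n\rho_\e^{(n)}(\xi_1,\ldots,\xi_n)$ be the probability that all of them are occupied. Set $\rho_\e^{(n)}=0$ if two arguments coincide. For $\xi_1<\cdots<\xi_n$, (\ref{eqCorr}) reads
\[
\rho_\e^{(n)}(\xi_1,\ldots,\xi_n)=\Pf\left[\begin{pmatrix}\nabla_1\nabla_2Q_\e&\frac12\nabla_1Q_\e\\[2pt]\frac12\nabla_2Q_\e&\frac14Q_\e\end{pmatrix}(\xi_i,\xi_j)\right].
\]
In each term of this Pfaffian, exactly one difference quotient acts on each $\xi_j$. By (\ref{eqQBound}) and symmetry, $\rho_\e^{(n)}\leq C_{n,L}\,e^{-\xi_1-\cdots-\xi_n}$ when all $\xi_j\geq-L$. By Lemmas~\ref{lemQ} and~\ref{lemGOE}, $\rho_\e^{(n)}$ tends to $\rho_{\rm GOE}^{(n)}$ whenever its arguments tend to distinct limits. Viewing sums over $\Lambda^n$ as integrals of step functions, we obtain by dominated convergence
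\begin{equation}\label{eqFactorial}
\E\bigg(\sum_{\substack{k_1,\ldots,k_n\\ \text{distinct}}}\prod_{j=1}^n\varphi_j(Y_{k_j})\bigg)
=\e^n\sum_{\xi\in\Lambda^n}\rho_\e^{(n)}(\xi)\prod_{j=1}^n\varphi_j(\xi_j)
\longrightarrow\int_{\R^n}\dx\xi\,\rho_{\rm GOE}^{(n)}(\xi)\prod_{j=1}^n\varphi_j(\xi_j)
\end{equation}
for all test functions $\varphi_1,\ldots,\varphi_n$.

Now expand $\prod_j\eta_T^{\rm inv}(f_j)$ and group equal indices. Its expectation becomes a sum, over the set partitions $\{B_1,\ldots,B_n\}$ of $\{1,\ldots,m\}$, of the left side of (\ref{eqFactorial}) with $\varphi_i=\prod_{j\in B_i}f_j$. The same expansion holds for $\eta^{\rm GOE}$, with the right side of (\ref{eqFactorial}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By (\ref{eqFlat}), the points of $\eta_T^{\rm flat}$ are $Y_k^{\rm flat}=\e(2h_{1-k}(0,T)-2\theta)$, $k\geq1$. By (\ref{eqCoupling}),
\[
0\leq Y_k-Y_k^{\rm flat}\leq(2k-1)\,\e.
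\]
As in~\cite{Fer04}, such a shift is controlled by the number of points near the edge. Choose $L$ so that all $f_j$ vanish on $(-\infty,-L]$, and let $N_L=\#\{k:Y_k>-L\}$. For $k>N_L$ both $f_j(Y_k)$ and $f_j(Y_k^{\rm flat})$ vanish. Hence $\eta_T^{\rm inv}(f_j)$ and $\eta_T^{\rm flat}(f_j)$ are at most $\|f_j\|_\infty N_L$ in modulus, and
\[
|\eta_T^{\rm flat}(f_j)-\eta_T^{\rm inv}(f_j)|\leq\operatorname{Lip}(f_j)\,\e\sum_{k=1}^{N_L}(2k-1)=\operatorname{Lip}(f_j)\,\e N_L^2.
\]
Replacing one factor at a time, we find
\begin{equation}\label{eqFinal}
\E\,\bigg|\prod_{j=1}^m\eta_T^{\rm flat}(f_j)-\prod_{j=1}^m\eta_T^{\rm inv}(f_j)\bigg|\leq C\e\,\E\big(N_L^{m+1}\big),
\end{equation}
with $C$ depending only on $f_1,\ldots,f_m$. If $f\geq0$ is a test function equal to $1$ on $[-L,\infty)$, then $N_L\leq\eta_T^{\rm inv}(f)$. So $\E(N_L^{m+1})$ stays bounded as $T\to\infty$, by Theorem~\ref{thmInv}. Thus (\ref{eqFinal}) tends to zero, and Theorem~\ref{thmMain} follows from Theorem~\ref{thmInv}.
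\end{proof}

\appendix
\section{Appendix: an integral of Airy functions}
The following is an integrated form of the completeness relation for the Airy functions.

\begin{lemma}\label{lemAiry}
The improper integral $\int_\R\dx r\,\Ai(\xi_1+r)S(\xi_2+r)$ equals $1$ if $\xi_1<\xi_2$ and $0$ if $\xi_1>\xi_2$.
\end{lemma}

\begin{proof}
Let $\phi_j=\frac23(r-\xi_j)^{3/2}+\frac\pi4$. The standard expansions of $\Ai$ and of its integral on the negative axis~\cite[Section 10.4]{AS} give, as $r\to\infty$,
\[
\Ai(\xi_1-r)S(\xi_2-r)=\frac{\sin(\phi_1+\phi_2)+\sin(\phi_1-\phi_2)}{2\pi r}+\Or(r^{-2}).
\]
The derivative of $\phi_1+\phi_2$ increases to infinity, and $\phi_1-\phi_2=(\xi_2-\xi_1)\sqrt r+\Or(r^{-1/2})$. So the integral converges. By Abel's theorem we may compute it by inserting a factor $e^{ar}$ and letting $a\downarrow0$. For $a>0$ one has the well-known Laplace transforms
\begin{align*}
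\int_\R\dx r\,e^{ar}\Ai(\xi_1+r)&=e^{a^3/3-a\xi_1},\\
\int_\R\dx r\,e^{ar}\Ai(\xi_1+r)\Ai(\xi+r)&=\frac{e^{a^3/12-a(\xi_1+\xi)/2}}{\sqrt{4\pi a}}\,e^{-(\xi-\xi_1)^2/4a};
\end{align*}
for the second see~\cite[Lemma 2.6]{Ok02}. Insert $S(\xi_2+r)=1-\int_{\xi_2}^\infty\dx\xi\,\Ai(\xi+r)$. Fubini's theorem applies because $\int_{\xi_2}^\infty\dx\xi\,|\Ai(\xi+r)|=\Or(1+|r|)$. As $a\downarrow0$, the first transform tends to $1$. The integral of the second over $\xi>\xi_2$ tends to $0$ if $\xi_1<\xi_2$ and to $1$ if $\xi_1>\xi_2$.
\end{proof}

\end{document}
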